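# A short proof of the central limit theorem for composite quantile dimension reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The composite quantile outer product of gradients of Kong and Xia [*Ann. Statist.* **42** (2014) 1657–1688] rests on a central limit theorem for an estimated matrix and for its eigenvalues and eigenvectors. We give a short proof in which (1) the local estimator is linearized in one step, by convexity and Bernstein's inequality; (2) the averaging needs only second moments; and (3) the estimator, the smoothness indices and the whole bandwidth range are kept. The theorem is false as printed. We correct its covariance and its eigenvector limit and add two conditions on the predictor density. Examples show that the printed formulas fail and that neither condition can simply be dropped.

## 1. Introduction

Sufficient dimension reduction [Li (1991), Cook (1998)] looks for a few linear combinations of a $p$-vector $X$ that determine the conditional law of a response $Y$. The smallest space of such combinations is the central subspace. Xia et al. (2002) estimated the part of it that acts on the conditional mean by averaging outer products of gradients. Kong and Xia (2014), hereafter KX, used gradients of conditional quantiles and integrated over the quantile level, which recovers the entire subspace. Their Theorem 1 describes the large-sample behavior of the resulting matrix.

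The proof in KX follows Chaudhuri (1991) and Chaudhuri, Doksum and Samarov (1997). It obtains a preliminary rate by enumerating the basic solutions of a linear program, and refines it to a Bahadur representation through Euclidean classes of functions. It then applies an exponential inequality for U-processes and a Donsker theorem. Other uniform Bahadur representations are due to Kong, Linton and Xia (2010) and to Guerre and Sabbah (2012). The latter is uniform in the level, rests on a bracketing maximal inequality, and covers an inner subset of the support. For average quantile gradients, Chaudhuri, Doksum and Samarov (1997) avoid the boundary by a weight function, and Lee (2022) uses trimming. The KX estimator has neither.

The statement also needs repair. Consider the model
$$
Y=x_1+\varepsilon,\qquad \varepsilon\sim N(0,1)\ \text{independent of } X=(x_1,\dots,x_p)^\top. \tag{1.1}
$$
Here the printed limiting covariance is zero, so the direction of a linear regression would be estimated with error $o_p(n^{-1/2})$. We show that the true influence function contains the score of the density of $X$, as it does for average derivatives [Powell, Stock and Stoker (1989), Chaudhuri, Doksum and Samarov (1997)]. If that density jumps at the boundary, even the root-$n$ rate can fail.

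We prove the corrected theorem without any of the machinery above, for three reasons.

1. A minimizer of a convex function is located by the subgradient at one well-chosen nearby point. This gives consistency and the Bahadur remainder together, and that point can be taken from a fixed lattice.
2. Given the predictors, the linear term is a weighted sum of independent centered variables. Only mean square convergence of the weights is needed.
3. The null eigenvalues are bounded by a trace that is quadratic in the estimation error.

The first idea adapts the convexity method of Niemiro (1992), who derived Bahadur representations from subgradients on a finite net; see also Hjort and Pollard (1993). Centering at a population local fit follows Guerre and Sabbah (2012).

Section 2 defines the estimator. Section 3 states the results and compares them with the printed ones. Section 4 gives the examples and Section 5 concludes. The proofs are in the Appendix.

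## 2. Estimation of the composite quantile matrix

Let $F(\cdot|x)$ be the conditional distribution function of $Y$ and $Q_\tau(x)$ its $\tau$th quantile. Fix $\delta^*\in(0,1/2)$, and put $\mathcal T=[\delta^*,1-\delta^*]$ and
$$
\Sigma(\tau)=E\{\nabla Q_\tau(X)\nabla Q_\tau(X)^\top\},\qquad \Sigma_{\rm T}=\int_{\mathcal T}\Sigma(\tau)\,d\tau .
$$
Let $q$ be the rank of $\Sigma_{\rm T}$ and $\Pi$ the orthogonal projection onto its null space. KX assume that the columns of $\Sigma_{\rm T}$ span the central subspace, in which case $q$ is the structural dimension.

Let $z(t)\in\mathbb R^d$ list the monomials in $t\in\mathbb R^p$ of degree at most $k$, and let $J$ be the $p\times d$ matrix that selects the linear terms. Put $\mathcal C=[-1,1]^p$. For a bandwidth $h=h_n$, call $x+h\mathcal C$ the *window* of $x$, and write
$$
z_x(u)=z\{(u-x)/h\}\,I\{u\in x+h\mathcal C\},\qquad m(x)=P(X\in x+h\mathcal C).
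$$
Given i.i.d. copies $(X_i,Y_i)$, $i=1,\dots,n$, let $\hat\theta(x;\tau)$ be any measurably chosen minimizer of
$$
\sum_{i=1}^n\rho_\tau\{Y_i-\theta^\top z_x(X_i)\},\qquad \rho_\tau(s)=s(\tau-I\{s<0\}). \tag{2.1}
$$
The estimator of KX is
$$
\hat\nabla Q_\tau(x)=h^{-1}J\hat\theta(x;\tau),\qquad
\hat\Sigma_{\rm T}=\frac1n\sum_{j=1}^n\int_{\mathcal T}\hat\nabla Q_\tau(X_j)\hat\nabla Q_\tau(X_j)^\top d\tau .
$$

## 3. Assumptions and theoretical results

Throughout, $|\cdot|$ is the Euclidean norm of a vector or matrix, and $c,C$ are positive constants that do not depend on $n$, $x$ or $\tau$. The Hölder class $H_s(\mathcal D)$ consists of the functions with bounded derivatives up to order $\lceil s\rceil-1$, those of highest order being Hölder with exponent $s+1-\lceil s\rceil$. The first three conditions are those of KX.

**(A1)** The density $f$ of $X$ vanishes outside a bounded open convex set $\mathcal D$, and $f\in H_{s_1}(\mathcal D)$.

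**(A2)** $Q_\tau\in H_{s_2}(\mathcal D)$, uniformly in $\tau\in\mathcal T$.

**(A3)** For $y$ in a neighborhood of fixed width of $Q_\tau(x)$, the conditional density $f_{Y|X}(y|x)$ is bounded, bounded away from zero, and Hölder of order $s_3$ in $y$, uniformly in $x\in\mathcal D$ and $\tau\in\mathcal T$.

We may take $s_3\le1$. The two added conditions concern $f$ only.

**(A4)** $f(u)\le Ch^{-p}m(x)$ for $x\in\mathcal D$ and $u\in x+h\mathcal C$, and $n\inf_{x\in\mathcal D}m(x)/\log n\to\infty$.

**(A5)** $X$ has finite Fisher information for location; that is, $\sqrt f$ has a weak gradient in $L^2(\mathbb R^p)$.

The proof in KX uses a stronger form of (A4) without listing it. It takes every window to contain on the order of $nh^p$ points, and the rescaled law of $X$ in the windows to converge uniformly to the uniform law. Neither property follows from (A1).

For the bandwidths below, (A4) holds if $f\asymp{\rm dist}(\cdot,\partial\mathcal D)^\alpha$ with $0\le\alpha\le2p+4$. Indeed, by convexity the window of $x$ contains a ball of radius $ch$ on which $f\ge c\{{\rm dist}(x,\partial\mathcal D)+h\}^\alpha$. If moreover $\alpha>1$ and $|\nabla f|\le C\,{\rm dist}(\cdot,\partial\mathcal D)^{\alpha-1}$, then (A5) holds.

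Write
$$
g(x|\tau)=f_{Y|X}(Q_\tau(x)|x),\qquad \xi_\tau(x,y)=\tau-I\{y\le Q_\tau(x)\},\qquad r(x)=\Big\{\frac{\log n}{n\,m(x)}\Big\}^{1/2}.
$$
Define the local Hessian, the weighted least squares fit to $Q_\tau$, and the local score by
$$
G(x;\tau)=\frac{E\{g(X|\tau)z_x(X)z_x(X)^\top\}}{m(x)},\qquad
\bar\theta(x;\tau)=G(x;\tau)^{-1}\frac{E\{g(X|\tau)z_x(X)Q_\tau(X)\}}{m(x)},
$$
$$
S(x;\tau)=\frac1{n\,m(x)}\sum_{i=1}^n z_x(X_i)\,\xi_\tau(X_i,Y_i).
$$
We use the indices and bandwidths of KX. With $[s_2]$ the integer part of $s_2$, these are
$$
s_1>0,\quad s_2>\tfrac32p+3,\quad s_3>\tfrac12,\quad k=[s_2],\quad h\propto n^{-\kappa},\quad \frac1{2(s_2-1)}\le\kappa<\frac1{3p+4}. \tag{3.1}
$$

**Lemma 1.** *Suppose (A1)–(A4) and (3.1) hold. With probability tending to one, for all $x\in\{X_1,\dots,X_n\}$, all $\tau\in\mathcal T$ and every minimizer of (2.1),*
$$
|S|\le C\,r(x),\qquad |\hat\theta-\bar\theta-G^{-1}S|\le C\,r(x)^{3/2}.
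$$

Under (A5), let $\ell=\nabla f/f$, so that $E|\ell(X)|^2<\infty$, and put
$$
R_\tau(x)=\frac{2\nabla^2Q_\tau(x)+\ell(x)\nabla Q_\tau(x)^\top+\nabla Q_\tau(x)\ell(x)^\top}{g(x|\tau)},
$$
$$
\varphi(x,y)=\int_{\mathcal T}\big\{\nabla Q_\tau(x)\nabla Q_\tau(x)^\top-\Sigma(\tau)-\xi_\tau(x,y)R_\tau(x)\big\}\,d\tau .
$$
Let $\lambda_a,\beta_a$ and $\hat\lambda_a,\hat\beta_a$ be the decreasingly ordered eigenvalues and the unit eigenvectors of $\Sigma_{\rm T}$ and $\hat\Sigma_{\rm T}$, with signs such that $\hat\beta_a^\top\beta_a\ge0$.

**Theorem 1.** *Suppose (A1)–(A4) and (3.1) hold.*

(i) *If $q<p$, the average of the smallest $p-q$ eigenvalues of $\hat\Sigma_{\rm T}$ is $O_p\{\log n/(nh^{p+2})\}=o_p(n^{-1/2})$.*

(ii) *If (A5) also holds, then*
$$
\sqrt n(\hat\Sigma_{\rm T}-\Sigma_{\rm T})=n^{-1/2}\sum_{i=1}^n\varphi(X_i,Y_i)+o_p(1)\xrightarrow{d}\mathbb N,
$$
*where $\mathbb N$ is a symmetric centered Gaussian matrix with*
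$$
\begin{aligned}
{\rm Cov}(\mathbb N_{ab},\mathbb N_{a'b'})=\int_{\mathcal T}\!\int_{\mathcal T}\Big[&{\rm Cov}\{\partial_aQ_\tau(X)\partial_bQ_\tau(X),\ \partial_{a'}Q_{\tau'}(X)\partial_{b'}Q_{\tau'}(X)\}\\
&+\{\min(\tau,\tau')-\tau\tau'\}\,E\{R_\tau(X)_{ab}R_{\tau'}(X)_{a'b'}\}\Big]\,d\tau\,d\tau'. 
\end{aligned}\tag{3.2}
$$

(iii) *If in addition $\lambda_1,\dots,\lambda_q$ are distinct, then, jointly for $a=1,\dots,q$,*
$$
\sqrt n(\hat\lambda_a-\lambda_a)\xrightarrow{d}\beta_a^\top\mathbb N\beta_a,\qquad
\sqrt n(\hat\beta_a-\beta_a)\xrightarrow{d}\sum_{b\le q,\ b\ne a}\frac{\beta_b\beta_b^\top\mathbb N\beta_a}{\lambda_a-\lambda_b}+\frac{\Pi\mathbb N\beta_a}{\lambda_a}. \tag{3.3}
$$

Apart from (A4) and (A5), the printed theorem differs from this one in the following ways.

- It has $-\nabla g/g$ in place of $\ell$. In deriving their (A.6), KX replace the local Hessian by its limit. The error is $O(h)$, but it is then multiplied by $h^{-1}$.
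- It has a covariance in place of the expectation in the second line of (3.2), and it integrates over $(0,1)$.
- It omits the last term of (3.3).

## 4. Examples

All three examples use model (1.1), for which (A2) and (A3) hold with any indices. Here $\nabla Q_\tau=e_1$, the first coordinate vector, and $g$ does not depend on $x$. The substitution $y=\Phi^{-1}(\tau)$ shows that $\int_{\mathcal T}\xi_\tau(X,Y)/g\,d\tau=\varepsilon^*$, the error $\varepsilon$ clipped at $\pm\Phi^{-1}(1-\delta^*)$.

**Example 1 (The printed limits).** Let $p=2$ and $f(x)\propto(1-x_1^2)^2(1-x_2^2)^2$ on $(-1,1)^2$. Condition (A4) holds coordinate by coordinate, with $m\ge ch^6$, and (A5) holds because $\sqrt f$ is Lipschitz. The printed covariance is zero, and the printed limit for $\hat\beta_1$ is an empty sum. However, $\varphi=-\varepsilon^*(\ell e_1^\top+e_1\ell^\top)$, so ${\rm Var}(\mathbb N_{21})=10\,E(\varepsilon^{*2})>0$. Both limits are therefore nondegenerate.

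**Example 2 (A jump at the boundary).** Let $p=1$ and let $X$ be uniform on $(0,1)$, so that (A1)–(A4) hold and (A5) fails. Expansion (A.7) of the Appendix does not use (A5), and here it reads
$$
\hat\Sigma_{\rm T}-\Sigma_{\rm T}=\frac2n\sum_i\varepsilon_i^*w_h(X_i)+o_p(n^{-1/2}),\qquad w_h=gW_h .
$$
By (A.8) and (A.9), $w_h$ does not depend on $\tau$, is bounded by $C/h$, and vanishes on $[2h,1-2h]$. Every local least squares fit to the identity function has slope one, so $\int_0^1uw_h(u)\,du=1$. Hence $\int w_h^2\ge1/(4h)$ by the Cauchy–Schwarz inequality. Since $nh\to\infty$, Lindeberg's condition holds, and the leading term is asymptotically normal with variance at least $c/(nh)$. Thus $\sqrt n|\hat\Sigma_{\rm T}-\Sigma_{\rm T}|\to\infty$ in probability. Yu (2014) found the analogous failure for average derivatives of the mean.

**Example 3 (Sparse windows).** Let $p=1$ and $f(x)\propto x^\alpha(1-x)^\alpha$ with $\alpha+1>1/\kappa$. All conditions hold except the second part of (A4). The gap between the two smallest $X_i$ has exact order $n^{-1/(\alpha+1)}\gg h$ in probability. With probability tending to one, the smallest is therefore alone in its window. Any slope then minimizes (2.1) at that point, and $\hat\Sigma_{\rm T}$ can be arbitrarily large.

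## 5. Conclusions

The corrected theorem holds for the unweighted estimator under the original smoothness and bandwidth conditions, including the left endpoint for $\kappa$. Examples 2 and 3 show that (A1)–(A3) alone do not suffice. We do not claim that (A4) and (A5) are the weakest possible additions. Lemma 1 holds in probability, which is all that the theorem requires.

## Appendix: Proofs

We assume (A1)–(A4) and (3.1), take $n$ large, and often suppress $\tau$. The variables $U_i=F(Y_i|X_i)$ are i.i.d. uniform and independent of the predictors. By (A3),
$$
\xi_{i\tau}:=\xi_\tau(X_i,Y_i)=\tau-I\{U_i\le\tau\},\qquad\tau\in\mathcal T.
$$

Condition (A4) gives
$$
cI\le G(x)\le CI,\qquad E\{1/m(X)\}=\int_{\mathcal D}f/m\le Ch^{-p}. \tag{A.1}
$$
Only the lower bound on $G$ needs comment. A nonzero polynomial vanishes on a null set, so by compactness the measure of $\{t\in\mathcal C:|v^\top z(t)|\le\epsilon\}$ tends to zero with $\epsilon$, uniformly over unit vectors $v$. The density of $(X-x)/h$, given that $X$ is in the window, is at most $C$. For a fixed small $\epsilon$ the set therefore has conditional probability at most $1/2$, and $v^\top Gv\ge c\epsilon^2$.

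Let $\theta_0^\top z_x(u)$ be the Taylor polynomial of $Q_\tau$ at $x$ of degree $\lceil s_2\rceil-1\le k$. Its remainder $\Delta_x(u)$ is $O(h^{s_2})$ on the window, and
$$
\bar\theta-\theta_0=G^{-1}E\{g(X)z_x(X)\Delta_x(X)\}/m(x)=O(h^{s_2}). \tag{A.2}
$$
Since $h^{s_2-1}=O(n^{-1/2})=O\{r(x)\}$, it follows that, for $u\in\mathcal D$ in the window,
$$
\bar\theta^\top z_x(u)-Q_\tau(u)=O\{r(x)\},\qquad B(x):=h^{-1}J\bar\theta-\nabla Q_\tau(x)=O(h^{s_2-1}). \tag{A.3}
$$

Define the $p\times p$ matrices
$$
K(x,u)=\frac{JG(x)^{-1}z_x(u)\nabla Q_\tau(x)^\top}{h\,m(x)},\qquad W_h(u)=E\,K(X,u).
$$
We prove the theorem first, from Lemma 1 and the next two lemmas, which are deterministic.

**Lemma A.1.** *For each $\tau\in\mathcal T$, $h^{1-s_2}E\{B(X)\nabla Q_\tau(X)^\top\}\to0$.*

**Lemma A.2.** *Under (A5), $\int_{\mathcal T}E|W_h(X)-W(X)|^2d\tau\to0$, where $W=-(\nabla^2Q_\tau+\ell\,\nabla Q_\tau^\top)/g$.*

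### Proof of Theorem 1

*Step 1: The null eigenvalues.* Put $V=h^{-1}JG^{-1}S$. On the event of Lemma 1, at every $X_j$ and for every $\tau\in\mathcal T$,
$$
\hat\nabla Q_\tau-\nabla Q_\tau=B+V+O(r^{3/2}/h)=O(r/h). \tag{A.4}
$$
Let $a_n=\log n/(nh^p)$. By (A.1), Jensen's inequality and $\kappa<1/(3p+4)$,
$$
\frac{E\,r(X)^2}{h^2}\le\frac{Ca_n}{h^2}=o(n^{-1/2}),\qquad \frac{E\,r(X)^{3/2}}{h}\le\frac{Ca_n^{3/4}}{h}=o(n^{-1/2}). \tag{A.5}
$$
Since ${\rm tr}(\Pi\Sigma_{\rm T})=0$, almost surely $\Pi\nabla Q_\tau(X_j)=0$ for almost all $\tau$. The sum of the smallest $p-q$ eigenvalues of $\hat\Sigma_{\rm T}$ is nonnegative and at most
$$
{\rm tr}(\Pi\hat\Sigma_{\rm T})=\frac1n\sum_j\int_{\mathcal T}\big|\Pi\{\hat\nabla Q_\tau(X_j)-\nabla Q_\tau(X_j)\}\big|^2d\tau=O_p(a_n/h^2).
$$
This proves (i).

*Step 2: Linearization.* Expanding the outer products and using (A.4) and (A.5) gives
$$
\hat\Sigma_{\rm T}=\frac1n\sum_j\int_{\mathcal T}(\nabla Q_\tau\nabla Q_\tau^\top)(X_j)\,d\tau+\Lambda+\Lambda^\top+o_p(n^{-1/2}),
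$$
where $\Lambda=n^{-1}\sum_j\int_{\mathcal T}\{(B+V)\nabla Q_\tau^\top\}(X_j)\,d\tau$.

The part of $\Lambda$ involving $B$ is an average of i.i.d. terms of size $O(h^{s_2-1})=O(n^{-1/2})$. Its standard deviation is $O(n^{-1})$, and its mean is $o(n^{-1/2})$ by Lemma A.1 and bounded convergence.

Interchanging the two sums, the part involving $V$ equals
$$
\frac1n\sum_i\int_{\mathcal T}\xi_{i\tau}\hat W_i\,d\tau,\qquad \hat W_i=\frac1n\sum_jK(X_j,X_i).
$$
If matrices $A_i(\tau)$ depend only on the predictors, then the variables $\int\xi_{i\tau}A_i(\tau)\,d\tau$ are conditionally independent and centered. Therefore
$$
E\Big|n^{-1/2}\sum_i\int_{\mathcal T}\xi_{i\tau}A_i(\tau)\,d\tau\Big|^2\le\frac1n\sum_i\int_{\mathcal T}E|A_i(\tau)|^2d\tau . \tag{A.6}
$$
Take $A_i=\hat W_i-W_h(X_i)$. Given $X_i$, the terms $K(X_j,X_i)$, $j\ne i$, are i.i.d. with mean $W_h(X_i)$. Also $|K(x,u)|\le C\,I\{u\in x+h\mathcal C\}/\{hm(x)\}$. Treating $j=i$ separately, and using $nm\ge1$ and (A.1), we get
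$$
E|A_i|^2\le\frac C{h^2}E\Big\{\frac1{nm(X)}+\frac1{n^2m(X)^2}\Big\}\le\frac C{nh^{p+2}}\to0 .
$$
Consequently, without any use of (A5),
$$
\hat\Sigma_{\rm T}-\Sigma_{\rm T}=\frac1n\sum_i\int_{\mathcal T}\big\{(\nabla Q_\tau\nabla Q_\tau^\top)(X_i)-\Sigma(\tau)+\xi_{i\tau}(W_h+W_h^\top)(X_i)\big\}d\tau+o_p(n^{-1/2}). \tag{A.7}
$$

*Step 3: The limits.* Under (A5), Lemma A.2 and (A.6) allow us to replace $W_h$ by $W$ in (A.7). As $W+W^\top=-R_\tau$, the summands become $\varphi(X_i,Y_i)$. They are i.i.d., centered and square integrable, so the ordinary central limit theorem applies. Formula (3.2) holds because $U_i$ is independent of $X_i$, $E\xi_{i\tau}=0$ and $E\xi_{i\tau}\xi_{i\tau'}=\min(\tau,\tau')-\tau\tau'$. This proves (ii).

A simple eigenvalue $\lambda_a$ and its unit eigenvector are differentiable functions of a symmetric matrix. Their derivatives in a direction $D$ are $\beta_a^\top D\beta_a$ and $\sum_{b\le p,\,b\ne a}\beta_b\beta_b^\top D\beta_a/(\lambda_a-\lambda_b)$ [Kato (1995), Chapter II]. The terms with $b>q$ add up to $\Pi D\beta_a/\lambda_a$, so the delta method gives (iii). ∎

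### Proof of Lemma 1

Write $r=r(x)$ and $m=m(x)$. By (A4), $r\to0$ uniformly in $x$.

*Step 1: Concentration on a lattice.* For a function $\psi$ with $|\psi|\le1$, put
$$
\hat P\psi=\frac1{nm}\sum_iz_x(X_i)\psi(X_i,Y_i),\qquad P\psi=\frac{E\{z_x(X)\psi(X,Y)\}}m,\qquad\sigma^2=E(\psi^2\mid X\in x+h\mathcal C).
$$
Bernstein's inequality states that a sum of independent centered variables, bounded by $2$ and of total variance at most $v$, exceeds $\sqrt{2vt}+2t$ in absolute value with probability at most $2e^{-t}$. Condition on $X_j=x$, and apply it coordinatewise to the terms $i\ne j$, with $v=nm\sigma^2$ and $t=(2d+5)\log n$. The term $i=j$ contributes $O\{1/(nm)\}=O(r^2)$. Hence, except with probability $O(n^{-2d-5})$,
$$
|\hat P\psi-P\psi|\le C(\sigma r+r^2). \tag{$*$}
$$

We use this for $\psi=\xi_\tau$ and for
$$
\psi_{\theta,\tau}(u,y)=I\{y\le\theta^\top z_x(u)\}-I\{y\le Q_\tau(u)\}.
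$$
Let $\theta$ range over $\Theta=\{\theta\in n^{-1}\mathbb Z^d:|\theta|\le n\}$, and $\tau$ over a grid in $\mathcal T$ of mesh $n^{-3}$. There are $O(n^{2d+4})$ triples $(j,\theta,\tau)$, so $(*)$ holds for all of them with probability $1-O(1/n)$.

With probability at least $1-1/n$, no two of the $U_i$ are within $n^{-3}$ of each other. Moving $\tau$ to the nearest grid point then alters at most one indicator $I\{U_i\le\tau\}$. It changes $\hat P\psi$ by $O(r^2)$, and $P\psi$ and $\sigma^2$ by $O(n^{-3})$. Thus $(*)$ extends to all $\tau\in\mathcal T$. The rest of the proof is deterministic.

*Step 2: The subgradient is nearly linear.* Since $P\xi_\tau=0$, $(*)$ gives $|S|=|\hat P\xi_\tau|\le Cr$. Put $\tilde\theta=\bar\theta+G^{-1}S$, and let $\theta\in\Theta$ satisfy $|\theta-\tilde\theta|\le r$. By (A.3), $\theta^\top z_x(u)-Q_\tau(u)=O(r)$ on the window. There, by (A3) and $s_3>1/2$,
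$$
E(\psi_{\theta,\tau}\mid X=u)=F(\theta^\top z_x(u)|u)-\tau=g(u)\{\theta^\top z_x(u)-Q_\tau(u)\}+O(r^{3/2}),
$$
and $E(\psi_{\theta,\tau}^2\mid X=u)=|F(\theta^\top z_x(u)|u)-\tau|=O(r)$. By the definition of $\bar\theta$ and $(*)$, it follows that $\hat P\psi_{\theta,\tau}=G(\theta-\bar\theta)+O(r^{3/2})$. Hence
$$
\Psi(\theta):=\frac1{nm}\sum_iz_x(X_i)\big[I\{Y_i\le\theta^\top z_x(X_i)\}-\tau\big]=\hat P\psi_{\theta,\tau}-S=G(\theta-\tilde\theta)+O(r^{3/2}).
$$

*Step 3: One test point.* The vector $nm\Psi(\theta)$ is a subgradient of the convex function (2.1) at $\theta$. Every minimizer therefore satisfies $\Psi(\theta)^\top(\hat\theta-\theta)\le0$.

Write $\hat\theta-\tilde\theta=|\hat\theta-\tilde\theta|\,v$ with $|v|=1$, and let $b$ be a constant. Since $\tilde\theta$ is bounded and $r^{3/2}\ge n^{-3/4}$, some $\theta\in\Theta$ lies within $r^{3/2}$ of $\tilde\theta+br^{3/2}v$. For large $n$, Step 2 applies to it and gives
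$$
\Psi(\theta)=br^{3/2}Gv+O(r^{3/2}),
$$
with an implied constant free of $b$. By (A.1) we can fix $b$ so large that $v^\top\Psi(\theta)\ge r^{3/2}$. Then
$$
r^{3/2}|\hat\theta-\tilde\theta|\le\Psi(\theta)^\top(\hat\theta-\tilde\theta)\le\Psi(\theta)^\top(\theta-\tilde\theta)\le Cr^3 .\qquad∎
$$

### Proofs of Lemmas A.1 and A.2

We first check that (A2) and (A3) make $g$ smooth in $x$, although $s_3$ may be less than one.

**Lemma A.3.** *The function $g(\cdot|\tau)$ is continuously differentiable on $\mathcal D$, with gradient bounded uniformly in $\tau\in\mathcal T$.*

*Proof.* We use the Landau–Kolmogorov inequality $\|\nabla\psi\|_\infty\le C\|\psi\|_\infty^{2/3}\|\psi\|_{C^3}^{1/3}$ on $\mathcal D$. To verify it, note that for $\epsilon\le1$ each $x\in\mathcal D$ is within $C\epsilon$ of a ball of radius $c\epsilon$ contained in $\mathcal D$. On that ball, the quadratic Taylor polynomial of $\psi$ at $x$ is bounded by $\|\psi\|_\infty+C\epsilon^3\|\psi\|_{C^3}$. By equivalence of norms on quadratic polynomials, so is $c\epsilon|\nabla\psi(x)|$. Take $\epsilon^3=\|\psi\|_\infty/\|\psi\|_{C^3}$.

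Now let $v_\eta=(Q_{\tau+\eta}-Q_\tau)/\eta$, where $\tau+\eta\in\mathcal T$. By (A3), $\partial_\tau Q_\tau=1/g$ is Hölder of order $s_3$ in $\tau$, so $\|v_\eta-1/g\|_\infty\le C|\eta|^{s_3}$. By (A2), $\|v_\eta\|_{C^3}\le C/|\eta|$. Therefore
$$
\|\nabla(v_\eta-v_{\eta/2})\|_\infty\le C|\eta|^{(2s_3-1)/3}.
$$
Start from $|\eta|=1/2-\delta^*$ and halve repeatedly. The bounds are summable because $s_3>1/2$, so $1/g$ has a bounded continuous gradient. As $g$ is bounded, the same is true of $g$. ∎

Put $\mu=fg$, extended by zero, and
$$
M(x)=h^{-p}m(x)G(x)=\int_{\mathcal C}\mu(x+ht)z(t)z(t)^\top dt,\qquad\Gamma=\int_{\mathcal C}zz^\top dt,\qquad L(t)=J\Gamma^{-1}z(t).
$$
Least squares reproduces polynomials, so
$$
\int_{\mathcal C}L(t)\pi(t)\,dt=\nabla\pi(0)\quad\text{for every polynomial $\pi$ of degree at most }k. \tag{A.8}
$$

*Proof of Lemma A.1.* The functions $h^{1-s_2}B$ are uniformly bounded, and the entries of $f\nabla Q_\tau$ can be approximated in $L^1$ by smooth functions with compact support in $\{x\in\mathcal D:f(x)>0\}$. It therefore suffices to show that $\int\psi B=o(h^{s_2-1})$ for each such function $\psi$.

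On the support of $\psi$, $M(x)^{-1}\mu(x+ht)\to\Gamma^{-1}$ uniformly. By (A.2) and (A.8), uniformly there,
$$
B(x)=h^{-1}\!\int_{\mathcal C}L(t)\Delta_x(x+ht)\,dt+o(h^{s_2-1})=h^{-1}\!\int_{\mathcal C}L(t)Q_\tau(x+ht)\,dt-\nabla Q_\tau(x)+o(h^{s_2-1}).
$$
A translation and an integration by parts move the operator onto $\psi$:
$$
\int\psi B=\int Q_\tau(x)\Big\{h^{-1}\!\int_{\mathcal C}L(t)\psi(x-ht)\,dt+\nabla\psi(x)\Big\}dx+o(h^{s_2-1}).
$$
The expression in braces is $O(h^k)$ by (A.8) and Taylor's formula, and $k>s_2-1$. ∎

*Proof of Lemma A.2.* For $u\in\mathcal D$, a change of variables gives
$$
W_h(u)=h^{-1}\int_{\mathcal C}f(x)JM(x)^{-1}z(t)\nabla Q_\tau(x)^\top dt,\qquad x=u-ht, \tag{A.9}
$$
where the integrand is zero if $x\notin\mathcal D$. Let $\phi=\sqrt f$. By (A5) and the continuity of translations in $L^2$,
$$
h^{-1}\{\phi(u+hs)-\phi(u)\}\to s^\top\nabla\phi(u)\quad\text{in }L^2(\mathbb R^p\times2\mathcal C). \tag{A.10}
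$$
In particular, $\omega_h(u)=h^{-1}\int_{2\mathcal C}|\phi(u+hs)-\phi(u)|\,ds$ converges in $L^2$, so the functions $\omega_h^2$ are uniformly integrable.

*Step 1: Domination.* Let $x=u-ht\in\mathcal D$ and $\bar f=h^{-p}m(x)$. By (A.1) and (A4), $|M(x)^{-1}|\le C/\bar f$, and $\phi\le C\bar f^{1/2}$ on the window of $x$. Since $g$ is Lipschitz by Lemma A.3,
$$
|f(x)g(u)\Gamma-M(x)|\le Ch\bar f+C\bar f^{1/2}\int_{\mathcal C}|\phi(x+hs)-\phi(x)|\,ds .
$$
Multiply by $\phi(u)M(x)^{-1}$ on the left and by $\Gamma^{-1}/g(u)$ on the right. This gives
$$
\phi(u)\big|f(x)M(x)^{-1}-\Gamma^{-1}/g(u)\big|\le C\{h+h\omega_h(u)+|\phi(x)-\phi(u)|\}.
$$
The same bound holds for $x\notin\mathcal D$, with $f(x)M(x)^{-1}$ read as zero, because then $\phi(u)=|\phi(x)-\phi(u)|$.

In (A.9), replace $\nabla Q_\tau(x)$ by $\nabla Q_\tau(u)$, at a cost of $O(1)$. Then subtract $h^{-1}\int L(t)\,dt\,\nabla Q_\tau(u)^\top/g(u)$, which is zero by (A.8). We obtain
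$$
\phi(u)|W_h(u)|\le C\{1+\omega_h(u)\}. \tag{A.11}
$$

*Step 2: The pointwise limit.* It is enough to show that every subsequence has a further one along which the lemma holds. We may thus assume that (A.10) holds in $L^2(ds)$ for almost every $u$. Fix such a point $u\in\mathcal D$ with $f(u)>0$, and fix $\tau$.

Both $\mu(u+hs)$ and $v(u+hs)$, where $v=f\nabla Q_\tau$, then have first-order expansions in $h$ with remainder $o(h)$ in $L^1(ds)$. Put $\gamma=\nabla\mu(u)/\mu(u)$. We have $M(u)\to\mu(u)\Gamma$ and, uniformly in $t\in\mathcal C$,
$$
M(u-ht)=M(u)-h\,\gamma^\top t\,\mu(u)\Gamma+o(h)=(1-h\gamma^\top t)M(u)+o(h).
$$
Hence $M(u-ht)^{-1}=M(u)^{-1}\mu(u+ht)/\mu(u)+o(h)$ in $L^1(dt)$.

Now $\int_{\mathcal C}z(t)\mu(u+ht)\,dt$ is the column of $M(u)$ belonging to the constant monomial, and $JM(u)^{-1}$ annihilates that column. So $\int_{\mathcal C}JM(u-ht)^{-1}z(t)\,dt=o(h)$, and (A.9) becomes
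$$
W_h(u)=\int_{\mathcal C}JM(u-ht)^{-1}z(t)\,\frac{\{v(u-ht)-v(u)\}^\top}h\,dt+o(1).
$$
Since $\int L(t)t^\top dt=I_p$ by (A.8), the $(a,b)$ entry converges to $-\partial_av_b(u)/\mu(u)=W(u)_{ab}$.

Thus $f|W_h-W|^2\to0$ almost everywhere on $\mathcal D\times\mathcal T$. By (A.11), it is bounded by the uniformly integrable functions $C(1+\omega_h^2+|\nabla\phi|^2)$. Vitali's convergence theorem completes the proof. ∎
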